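\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{eg}[theorem]{Example}
\newtheorem{quest}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}

\title{Positroid quotients of uniform matroids via hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chen, Fei, Gao, Sun and Zhang determined which positroids are quotients of a uniform matroid, in terms of unions of CW-arrows. Their proof applies the Mcalmon--Oh rank formula to the dual positroid. We give a short proof of the full theorem from the definitions. It uses neither that formula nor duality. The only property of positroids it needs is that a circuit inside a hyperplane lies in a cyclic interval inside that hyperplane, which we prove in a few lines.

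\textbf{keywords:} positroids, flag positroids, matroid quotients, hyperplanes, decorated permutations
\end{abstract}

\section{Introduction}

A positroid is the matroid of a real matrix of full row rank with no negative maximal minor. Postnikov \cite{Pos06} used these matroids to index the cells of the totally nonnegative Grassmannian, and encoded each of them by a Grassmann necklace and by a decorated permutation $\pi$. If the ground set is placed on a circle, the clockwise arcs from $i$ to $\pi(i)$ are the \emph{CW-arrows} of Oh and Xiang \cite{OX17}.

A matroid $M$ is a \emph{quotient} of a matroid $N$ on the same ground set if each circuit of $N$ is a union of circuits of $M$. Following \cite{CFGSZ}, we call $(M,N)$ a \emph{flag positroid} when, in addition, both matroids are positroids. No common realization is required.

\begin{quest}[{\cite[Section 7]{Oh11}}]
How can flag positroids be recognized from the combinatorial data of their constituents?
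\end{quest}

Several cases are understood. Benedetti, Chavez and Tamayo Jim\'enez \cite{BCT22} found a family of positroids of rank $k-1$ that are quotients of the uniform matroid $U_{k,n}$. Benedetti and Knauer \cite{BK24} settled the case of lattice path matroids. Rizer and Yip \cite{RY26} described the pairs of consecutive ranks that have a common nonnegative realization. The subject of this paper is the main theorem of Chen, Fei, Gao, Sun and Zhang, which answers the question for $N=U_{k,n}$ in all ranks.

\begin{theorem}[{\cite[Theorem 1.2]{CFGSZ}}]\label{thm:main}
Let $0\le r\le k<n$, and let $M$ be a positroid on $[n]$ of rank $k-r$. Then $M$ is a quotient of $U_{k,n}$ if and only if every $r+1$ CW-arrows of $M$ together cover at least $k+1$ elements.
\end{theorem}

The only earlier proof we know is the one in \cite[Section 4]{CFGSZ}. It first shows that $M$ is a quotient of $U_{k,n}$ exactly when all $k$-element sets span $M$, and we keep this reformulation. For the ``if'' direction, it then bounds the rank of an arbitrary $k$-element set from below. This involves ruling out coloops, extending the hypothesis on arrows to larger sets, and passing to the dual positroid. There it applies the main theorem of Mcalmon and Oh \cite{MO20}, which gives the rank of any set as a minimum over non-crossing partitions.

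We avoid computing the rank of an arbitrary set. If some $k$-element set does not span, we enlarge it to a hyperplane $H$, cut the circle at a point outside $H$, and take the last $k$ elements of $H$. This new set always contains $r+1$ CW-arrows.

\begin{remark}
The choice of this set is what is new here. It works because of a known fact: in a positroid, a circuit does not cross a cocircuit disjoint from it. This is the easy half of da Silva's characterization of positively orientable matroids \cite{dS87}; see \cite[Theorem 5.2]{ARW17}, and see \cite{ARW16,Bon23} for related statements about flats. We prove the form we need in Lemma~\ref{lem:hyperplane}, so the argument relies only on the definitions and on textbook matroid theory.
\end{remark}

Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:proof} proves two short lemmas and deduces Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

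Let $M$ be a matroid of rank $d$ on $[n]=\{1,\dots,n\}$, with rank function $\rk$. We write $A+e$ for $A\cup\{e\}$ and $A-e$ for $A\setminus\{e\}$.

\subsection{Matroids and quotients}

The \emph{closure} of a set $A$ is $\cl(A)=\{e:\rk(A+e)=\rk(A)\}$, and $A$ \emph{spans} $M$ if $\cl(A)=[n]$, that is, if $\rk(A)=d$. A \emph{hyperplane} is a set $H=\cl(H)$ of rank $d-1$. We use the following basic facts \cite[Chapter 1]{Ox11}. A set that does not span lies in a hyperplane. An element $e\notin A$ belongs to $\cl(A)$ if and only if $A+e$ contains a circuit through $e$. If $B$ is independent, then $B+e$ contains at most one circuit.

The next statement is the reformulation from \cite[Section 4.2]{CFGSZ}. It can be read off from the circuits.

\begin{prop}\label{prop:span}
For $0\le k<n$, the matroid $M$ is a quotient of $U_{k,n}$ if and only if every $k$-element set spans $M$.
\end{prop}

\begin{proof}
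The circuits of $U_{k,n}$ are the $(k+1)$-element sets. They are all unions of circuits of $M$ exactly when, for every $k$-element set $A$ and every $e\notin A$, the set $A+e$ contains a circuit through $e$. The last condition says that $e\in\cl(A)$.
\end{proof}

\subsection{Gale orders and positroids}

Let $<_i$ be the total order $i<_i i+1<_i\dots<_i i-1$ on $[n]$, with elements read modulo $n$. A \emph{cyclic interval} is a set $[i,j]=\{x:x\le_i j\}$, and we put $(i,j]=[i,j]-i$. A cyclic interval that avoids an element $z$ is an ordinary interval of the order $<_z$.

For $d$-element sets $X$ and $Y$, the \emph{Gale order} has $X\le_i Y$ if, when both sets are sorted by $<_i$, each entry of $X$ is at most the corresponding entry of $Y$. Equivalently, $|Y\cap[i,j]|\le|X\cap[i,j]|$ for all $j$. Let $I_i$ be the basis of $M$ chosen greedily in the order $<_i$. Then
\begin{equation}\label{eq:greedy}
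|I_i\cap[i,j]|=\rk([i,j])\qquad\text{for all }j,
\end{equation}
so $I_i$ is the least basis under $\le_i$. The sequence $(I_1,\dots,I_n)$ is the \emph{Grassmann necklace} of $M$. We use the same definition of positroids as \cite{CFGSZ}.

\begin{defin}[\cite{Oh11}]\label{def:positroid}
The matroid $M$ is a \emph{positroid} if its bases are exactly the $d$-element sets $B$ with $I_i\le_i B$ for all $i$. By \eqref{eq:greedy}, these are the $d$-element sets with
\[
|B\cap J|\le\rk(J)\qquad\text{for every cyclic interval }J.
\]
\end{defin}

Oh \cite{Oh11} proved that this agrees with the definition by matrices. Our proof works from either definition without using their equivalence; see Remark~\ref{rmk:matrix}.

\subsection{Decorated permutations and CW-arrows}

The \emph{decorated permutation} $\pi$ of $M$ records how the necklace changes \cite[Section 16]{Pos06}. If $i$ is a loop, then $I_{i+1}=I_i$ and $\pi(i)=i$. Otherwise $i\in I_i$, and $\pi(i)$ is defined by
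\begin{equation}\label{eq:step}
I_{i+1}=(I_i-i)+\pi(i).
\end{equation}
The fixed points of $\pi$ are the loops and the coloops of $M$, and the decoration says which are which.

\begin{defin}[\cite{OX17}]
The \emph{CW-arrow} starting at $i$ is $C_i=[i,\pi(i)]$, except that $C_i=[n]$ when $i$ is a coloop.
\end{defin}

We count arrows by their starting points. Two of them can coincide as sets only if both equal $[n]$, so counting them as sets would not change Theorem~\ref{thm:main}.

\section{Hyperplanes and quotients of uniform matroids}\label{sec:proof}

In Section~\ref{subsec:lemmas} we relate arrows to closure, and circuits to cyclic intervals. In Section~\ref{subsec:main} we combine the two.

\subsection{Preparations}\label{subsec:lemmas}

The first lemma is the familiar description of $\pi(i)$ as the first place where the elements following $i$ span $i$; compare \cite{KLS13,OX17}. It holds for every matroid.

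\begin{lemma}\label{lem:arrow}
If $[i,j]\neq[n]$, then $C_i\subseteq[i,j]$ if and only if $i\in\cl((i,j])$.
\end{lemma}

\begin{proof}
Both conditions hold for a loop and fail for a coloop, so assume $\pi(i)\ne i$. The set $(i,j]$ is empty or equals $[i+1,j]$. Hence \eqref{eq:greedy} and \eqref{eq:step} give
\[
\rk([i,j])-\rk((i,j])=|I_i\cap[i,j]|-|I_{i+1}\cap(i,j]|=
\begin{cases}
0,&\text{if }\pi(i)\in(i,j],\\
1,&\text{otherwise.}
\end{cases}
\]
The first case occurs exactly when $C_i\subseteq[i,j]$.
\end{proof}

The second lemma is da Silva's non-crossing property, stated for hyperplanes. It is the only place where Definition~\ref{def:positroid} is used.

\begin{lemma}\label{lem:hyperplane}
Let $H$ be a hyperplane of a positroid, and let $D\subseteq H$ be a circuit. Then $D\subseteq J\subseteq H$ for some cyclic interval $J$.
\end{lemma}

\begin{proof}
Pick $e\in D$ and extend $D-e$ to a maximal independent subset $B$ of $H$. The set $B+e$ has $d$ elements and is not a basis, so some cyclic interval $J$ satisfies
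\[
|(B+e)\cap J|>\rk(J).
\]
Thus $(B+e)\cap J$ is dependent. Since $D$ is the only circuit in $B+e$, we get $D\subseteq J$. The same inequality gives $\rk(B\cap J)=|B\cap J|\ge\rk(J)$, and so $J\subseteq\cl(B\cap J)\subseteq H$.
\end{proof}

\subsection{Proof of the characterization}\label{subsec:main}

Given a set $A$ and an element $z\notin A$, call $i\in A$ \emph{redundant} if
\[
i\in\cl(\{a\in A:a>_z i\}).
\]
If we insert the elements of $A$ one at a time in decreasing order under $<_z$, the rank stays the same at the redundant elements and grows by one at the others. So $A$ has exactly $|A|-\rk(A)$ redundant elements.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove both directions in contrapositive form.

\textbf{The ``only if'' direction:} suppose that some $r+1$ arrows cover at most $k$ elements. Choose a $k$-element set $A$ containing them, and choose $z\notin A$. If $C_i\subseteq A$, then $C_i=[i,\pi(i)]$ avoids $z$, so $i$ is its least element under $<_z$. By Lemma~\ref{lem:arrow} we have $i\in\cl(C_i-i)$, so $i$ is redundant. Hence $\rk(A)\le k-(r+1)$ and $A$ does not span. By Proposition~\ref{prop:span}, $M$ is not a quotient of $U_{k,n}$.

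\textbf{The ``if'' direction:} suppose that $M$ is not a quotient of $U_{k,n}$. By Proposition~\ref{prop:span}, some hyperplane $H$ has at least $k$ elements. Choose $z\notin H$, and let $A$ consist of the $k$ largest elements of $H$ under $<_z$. Since $\rk(A)\le\rk(H)=k-r-1$, the set $A$ has at least $r+1$ redundant elements.

Let $i$ be one of them. Then $i$ is the least element of a circuit $D\subseteq A$. Let $j$ be the largest element of $D$, so that $i\in\cl((i,j])$. By Lemma~\ref{lem:hyperplane}, $D$ lies in a cyclic interval $J\subseteq H$. As $z\notin J$, this is an ordinary interval of $<_z$, and so $[i,j]\subseteq J\subseteq H$. Every element of $H$ larger than $i$ belongs to $A$, so Lemma~\ref{lem:arrow} gives
\[
C_i\subseteq[i,j]\subseteq A.
\]
Thus the $k$-element set $A$ contains at least $r+1$ arrows.
\end{proof}

A $k$-element set that does not span may itself contain fewer than $r+1$ arrows, so the passage through $H$ matters. In the following example we write sets without braces or commas.

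\begin{eg}
Let $M$ be the positroid of rank $3$ on $[7]$ whose parallel classes $123$, $4$, $56$, $7$ are, in this order, the vertices of a convex quadrilateral. Its permutation is $2371645$ in one-line notation, and its CW-arrows are
\[
12,\quad 23,\quad 34567,\quad 45671,\quad 56,\quad 671234,\quad 712345.
\]
Take $k=4$ and $r=1$. The set $1356$ does not span, yet it contains only one arrow. It lies in the hyperplane $H=12356$. For $z=7$ the proof selects $A=2356$, whose redundant elements are $2$ and $5$. The arrows $C_2=23$ and $C_5=56$ cover only four elements, which certifies that $M$ is not a quotient of $U_{4,7}$.
\end{eg}

\begin{remark}\label{rmk:matrix}
For a reader who defines positroids by matrices, the following standard argument replaces the proof of Lemma~\ref{lem:hyperplane}, and nothing else changes. Let $M$ be represented by a $d\times n$ matrix whose maximal minors $\Delta_X$ are nonnegative. If the lemma fails, then $D$ meets two different maximal cyclic intervals of $H$. So there are distinct elements $a,x,c,y$ in cyclic order with $a,c\in D$ and $x,y\notin H$. Extend $D-c$ to a maximal independent subset $B$ of $H$, and put $S=B-a$. Both $S+a$ and $S+c$ are maximal independent subsets of $H$, so adding $x$ or $y$ to either gives a basis of $M$. In the three-term Pl\"ucker relation
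\[
\Delta_{S+a+c}\,\Delta_{S+x+y}=\Delta_{S+a+x}\,\Delta_{S+c+y}+\Delta_{S+a+y}\,\Delta_{S+c+x},
\]
the right side is therefore positive. The left side is zero because $D\subseteq S+a+c$, a contradiction.
\end{remark}

\end{document}
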